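\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{The convexity of complex $L_p$-intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex $L_p$-intersection bodies were introduced by Ellmeyer and Hofst\"atter for $p>-2$. For circled convex bodies they proved an analogue of Busemann's convexity theorem when $p\ge -1$, and obtained pseudo-convexity when $-2<p<-1$. We settle the remaining range by showing that these bodies are convex, and even strictly convex. More generally, on a convex body invariant under a group acting transitively on $S^{d-1}$, equivariant linear maps into $\R^d$ satisfy Minkowski's inequality for all $p>-d$. We also give versions for quasi-convex bodies and convex measures, and examples showing that neither the transitivity nor the range of $p$ can be relaxed.
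\end{abstract}

\maketitle

\section{Introduction and Notations}

Let $K\subset\R^N$ be compact and star-shaped about the origin. We write $\|x\|_K=\inf\{t>0: x\in tK\}$ for its {\em Minkowski functional} and $\rho_K=1/\|\cdot\|_K$ for its {\em radial function}. We call $K$ a {\em star body} when $\rho_K$ is continuous and positive on the sphere. For $0<r\le 1$, a star body is {\em $r$-convex} if
$$
\la_1^{1/r}K+\la_2^{1/r}K\subset K\quad\mbox{whenever }\la_1,\la_2>0,\ \la_1+\la_2=1 .
$$
The symbol $|\cdot|$ stands both for the Euclidean norm and for volume in the appropriate dimension.

Lutwak's {\em intersection body} $IK$ \cite{Lu} has radial function $\rho_{IK}(\xi)=|K\cap\xi^\perp|$, $\xi\in S^{N-1}$. After normalization it is the limit, as $p\to-1$, of the {\em $L_p$-intersection bodies} \cite{GG}, \cite{HL}, whose Minkowski functionals are $(\int_K|x\cdot\xi|^pdx)^{1/p}$. Background on these notions can be found in \cite{Ga2} and \cite{Ko}. The basic convexity theorem is due to Busemann \cite{Bu} for $IK$ and to Berck \cite{Be} for $-1<p<1$.

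\begin{theorem}\label{th:BB}
If $K\subset\R^N$ is an origin-symmetric convex body, then $IK$ is convex, and $\xi\mapsto(\int_K|x\cdot\xi|^pdx)^{1/p}$ is a norm for every non-zero $p>-1$.
\end{theorem}

In $\C^n$ the role of symmetric bodies is played by the {\em circled} ones, for which $e^{i\theta}K=K$ for all real $\theta$. Koldobsky, Paouris and Zymonopoulou \cite{KPZ} defined complex intersection bodies by means of sections by complex hyperplanes, and proved Busemann's theorem for circled convex bodies. Dann and Zymonopoulou \cite{DZ} extended this to bodies with higher-dimensional rotational symmetries.

The corresponding $L_p$ theory was developed by Ellmeyer and Hofst\"atter \cite{EH1}, \cite{EH2}. Let $C\subset\C$ be a convex body with the origin in its interior, $h_C$ its support function, and $\langle\cdot,\cdot\rangle$ the Hermitian product. For non-zero $p\in(-2,1)$, the {\em complex $L_p$-intersection body} $I_{C,p}K$ is given by
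$$
\rho_{I_{C,p}K}(\xi)^{-p}=\int_K h_C(\langle x,\xi\rangle)^p\,dx .
$$
The integral converges down to $p=-2$ because a complex hyperplane has real codimension two. For circled $K$ the normalized limit at $p=-2$ is the complex intersection body.

For a circled convex body $K$, it is proved in \cite{EH1} that $I_{C,p}K$ is convex if $p\ge-1$. If $-2<p<-1$, the real moments in Theorem \ref{th:BB} are infinite, and the result of \cite{EH1} is the weaker property of pseudo-convexity. Thus convexity is known at both ends of this interval, and the following question was left open.

{\it Let $K\subset\C^n$ be a circled convex body and $-2<p<-1$. Is $I_{C,p}K$ convex?}

In Section 2 we prove that it is, and that the convexity is strict. The argument works in the following setting. Let $d\ge1$, $n\ge2$, $N=dn$, and let $G$ be a closed subgroup of $O(d)$ containing $-I$. It acts on $\R^N=(\R^d)^n$ by $g(x_1,\dots,x_n)=(gx_1,\dots,gx_n)$, and the word {\em invariant} refers to this action. We call $G$ {\em transitive} if it acts transitively on $S^{d-1}$. Let $\cL$ be the real vector space of linear maps $u:\R^N\to\R^d$ such that $u(gx)=gu(x)$ for all $g\in G$. It contains the coordinate maps $\pi_j(x)=x_j$. For non-zero $p>-d$ put
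$$
\|u\|_{K,p}=\Big(\int_K|u(x)|^p\,dx\Big)^{1/p},\qquad \|0\|_{K,p}=0 .
$$
We show that this is a norm on $\cL$ whenever $G$ is transitive and $K$ is an invariant convex body. The groups of real, complex and quaternionic scalars of modulus one correspond to $d=1,2,4$.

Our starting point is the argument by which Kim, Yaskin and Zvavitch \cite{KYZ} carried Busemann's theorem over to $r$-convex bodies. Two rays are parametrized by the mass of the sections above them, matching points are combined into a point of a third ray, and the Brunn--Minkowski inequality is applied to the sections. We run this argument on the product of $K$ with a $d$-dimensional ball, which gives control of the whole distribution function of $|u|$. The use of invariance to reduce to rays is taken from \cite{KPZ} and \cite{DZ}; see \cite{HHW} for complex $r$-convex bodies. Multiplying by an interval is Ball's device for proving the convexity of floating bodies; see \cite{MR}, \cite{Bob}.

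To pass from distribution functions to moments one has to integrate against the weight $s^{d+p-1}$. The Borell--Brascamp--Lieb inequality applies only if this exponent is non-negative, which for $d=2$ is exactly the known range $p\ge-1$. The additional observation of this paper is that the singular weights can be handled as well, because the functions being integrated are monotone. A different extension of a Busemann-type theorem to singular weights, concerning radial mean bodies, was recently obtained by Langharst \cite{La}.

In Section 3 we treat $r$-convex bodies and measures. For $-d<p\le-1$ the norm property holds for every invariant convex probability measure with a density. In Section 4 we show that for a non-transitive group the triangle inequality can fail for $p$ near $-d$, and that the theorem does not survive analytic continuation past $p=-d$.

\section{Convexity and related results}

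In this section and the next, $G$ is transitive. Every non-zero $u\in\cL$ is then onto, since its range is $G$-invariant. The unit ball of $\R^d$ is denoted by $B$.

Let $Q\subset\R^k$ be a star body and let $T:\R^k\to\R^j$, $j<k$, be linear and onto. Choose linear coordinates $(z,y)$ on $\R^k$ with $z=Tx$ and Jacobian of modulus one, and define the section function
$$
A_{Q,T}(z)=|\{y:(z,y)\in Q\}| .
$$
It does not depend on the choice of coordinates, and it is a bounded density of the image under $T$ of Lebesgue measure on $Q$. If $Q$ is $r$-convex, its sections satisfy
$$
Q_{\la_1^{1/r}z_1+\la_2^{1/r}z_2}\supset\la_1^{1/r}Q_{z_1}+\la_2^{1/r}Q_{z_2}.
$$
As in \cite{KYZ}, the Brunn--Minkowski inequality then gives
\begin{equation}\label{eq:BM}
A_{Q,T}\big(\la_1^{1/r}z_1+\la_2^{1/r}z_2\big)\ge\Lambda^{(1/r-1)(k-j)}A_{Q,T}(z_1)^{\la_1}A_{Q,T}(z_2)^{\la_2},
\end{equation}
where $\Lambda=\la_1^{\la_1}\la_2^{\la_2}\ge1/2$.

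For an invariant star body $K$, $u\in\cL$ and $s>0$, set
$$
m(u,s)=s^{-d}\,\big|\{x\in K:|u(x)|\le s\}\big|,\qquad M(u,s)=m(u,s)^{-1/d}.
$$
These functions are positive and jointly continuous, and $M(cu,cs)=cM(u,s)$ for $c>0$. By Fubini's theorem,
\begin{equation}\label{eq:moment}
\int_K|u(x)|^p\,dx=|p|\int_0^\infty s^{d+p-1}M(u,s)^{-d}\,ds,\qquad -d<p<0 .
\end{equation}

\begin{lemma}\label{lem:mono}
Let $K$ be an invariant $r$-convex body and $u\in\cL\setminus\{0\}$. Then $m(u,\cdot)$ is bounded, and
$$
m(u,s)\ge2^{-(1/r-1)N}m(u,s')\quad\mbox{for }0<s\le s'.
$$
In particular, $M(u,\cdot)$ is non-decreasing if $K$ is convex.
\end{lemma}

\begin{proof}
The function $A=A_{K,u}$ is even and bounded, and $m(u,s)=\int_BA(sz)\,dz$. Given $\theta\in(0,1)$, choose $\la_1,\la_2$ with $\la_1^{1/r}-\la_2^{1/r}=\theta$. Applying (\ref{eq:BM}) to $z$ and $-z$, we get $A(\theta z)\ge2^{-(1/r-1)N}A(z)$. It remains to integrate.
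\end{proof}

Since also $m(u,s)\le s^{-d}|K|$, the integrals in (\ref{eq:moment}) are finite for $u\neq0$. The next theorem is a Busemann-type inequality in the pair of variables $(u,s)$.

\begin{theorem}\label{th:lift}
Let $K$ be an invariant $r$-convex body and $q_0=[(1/r-1)n+1]^{-1}$. Then for all $u_1,u_2\in\cL$ and $s_1,s_2>0$,
$$
M(u_1+u_2,s_1+s_2)^{q_0}\le M(u_1,s_1)^{q_0}+M(u_2,s_2)^{q_0}.
$$
\end{theorem}

\begin{proof}
The map $(u_1+\varepsilon\pi_1,u_2+\varepsilon\pi_2)$ is onto $\R^{2d}$ for all but finitely many $\varepsilon$, because one of its minors is a monic polynomial in $\varepsilon$. By continuity we may therefore assume that $(u_1,u_2)$ is onto.

Put $u_3=u_1+u_2$ and $s_3=s_1+s_2$. Consider the $r$-convex body $Q=K\times B\subset\R^{N+d}$ and the maps
$$
T_i(x,w)=u_i(x)+s_iw,\qquad i=1,2,3,
$$
so that $T_3=T_1+T_2$. Changing the variable $w$ to $T_i(x,w)$ shows that $A_{Q,T_i}(0)=m(u_i,s_i)$. Let $F=A_{Q,(T_1,T_2)}$, a function on $\R^d\times\R^d$. By Fubini's theorem, the numbers $m(u_i,s_i)$, $i=1,2,3$, are the integrals over $z\in\R^d$ of
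$$
F(0,-z),\qquad F(z,0),\qquad F(z,-z),
$$
respectively. We have $F(gz_1,gz_2)=F(z_1,z_2)$ for $g\in G$, so these three functions depend only on $|z|$. Fix $e\in S^{d-1}$ and write
$$
\varphi_1(R)=F(0,-Re),\qquad\varphi_2(R)=F(Re,0),\qquad\varphi_3(R)=F(Re,-Re).
$$
Then $m(u_i,s_i)=d|B|\,a_i$, where $a_i=\int_0^\infty R^{d-1}\varphi_i(R)\,dR$.

For $i=1,2$ and $0<t<1$ define $R_i=R_i(t)$ by
$$
\int_0^{R_i}v^{d-1}\varphi_i(v)\,dv=t\,a_i .
$$
Since $Q$ is star-shaped, $\varphi_i(\theta R)\ge\theta^{N-d}\varphi_i(R)$ for $0<\theta<1$. Hence the bounded function $\varphi_i$ is supported on an interval and is locally bounded away from zero in its interior. It follows that $R_i$ is increasing and locally Lipschitz, with
$$
R_i^{d-1}R_i'\,\varphi_i(R_i)=a_i\quad\mbox{almost everywhere.}
$$
Following \cite{KYZ}, set $R=(R_1^{-r}+R_2^{-r})^{-1/r}$ and $\la_i=(R/R_i)^r$. Then $\la_1+\la_2=1$, $R=\Lambda^{1/r}R_1^{\la_1}R_2^{\la_2}$, and
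$$
\frac{R'}R=\la_1\frac{R_1'}{R_1}+\la_2\frac{R_2'}{R_2}\ge\Big(\frac{R_1'}{R_1}\Big)^{\la_1}\Big(\frac{R_2'}{R_2}\Big)^{\la_2}.
$$
Moreover, $(Re,-Re)=\la_1^{1/r}(0,-R_1e)+\la_2^{1/r}(R_2e,0)$, so (\ref{eq:BM}) yields
$$
\varphi_3(R)\ge\Lambda^{(1/r-1)(N-d)}\varphi_1(R_1)^{\la_1}\varphi_2(R_2)^{\la_2}.
$$
We multiply these estimates and use $(1/r-1)(N-d)+d/r=d/q_0$. For almost every $t$,
$$
R^{d-1}R'\varphi_3(R)\ge\Big[\big(\la_1a_1^{q_0/d}\big)^{\la_1}\big(\la_2a_2^{q_0/d}\big)^{\la_2}\Big]^{d/q_0}\ge\big(a_1^{-q_0/d}+a_2^{-q_0/d}\big)^{-d/q_0},
$$
where the last step compares the geometric and harmonic means. The integral of the left-hand side over $(0,1)$ is at most $a_3$. Thus $a_3^{-q_0/d}\le a_1^{-q_0/d}+a_2^{-q_0/d}$, as required.
\end{proof}

We now have to integrate this inequality in $s$. Case (a) of the next lemma is a form of the one-dimensional Borell--Brascamp--Lieb inequality; see \cite{Ga1}. Case (b) is the one that reaches the singular weights. Its proof combines the level set method of Henstock and Macbeath \cite{HM} with the reverse Minkowski inequality.

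\begin{lemma}\label{lem:1d}
Let $0<\kappa<\beta$ and $\eta=1/(\beta-\kappa)$. Let $H_1,H_2,H_3$ be positive continuous functions on $(0,\infty)$ such that
$$
H_3(s_1+s_2)\le H_1(s_1)+H_2(s_2)\quad\mbox{for all }s_1,s_2>0,
$$
and such that the integrals $a_i=\int_0^\infty s^{\kappa-1}H_i(s)^{-\beta}ds$ are finite. Suppose that either

{\rm(a)} $\kappa\ge1$, or

{\rm(b)} $\kappa<1$, and $H_1,H_2$ are non-decreasing with positive limits at $0$.

\noindent Then $a_3^{-\eta}\le a_1^{-\eta}+a_2^{-\eta}$. In case {\rm(b)}, if equality holds and $a_1=a_2$, then $H_1=H_2$.
\end{lemma}

\begin{proof}
For $b,\sigma>0$ let
$$
\Gamma(b,\sigma)=(b^{-\beta}\sigma^{\kappa})^{-\eta}=\sigma\,(b/\sigma)^{\beta\eta}.
$$
Since $\beta\eta>1$, the function $x^{\beta\eta}$ is strictly convex. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma(b_1+b_2,\sigma_1+\sigma_2)\le\Gamma(b_1,\sigma_1)+\Gamma(b_2,\sigma_2),
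\end{equation}
with equality only if $b_1/\sigma_1=b_2/\sigma_2$.

(a) For $i=1,2$ and $0<t<1$ define $s_i=s_i(t)$ by $\int_0^{s_i}s^{\kappa-1}H_i^{-\beta}ds=ta_i$. Put $b_i=H_i(s_i)$ and $\sigma_i=(s_i^{\kappa-1}s_i')^{1/\kappa}$, so that $b_i^{-\beta}\sigma_i^\kappa=a_i$. H\"older's inequality gives $(s_1+s_2)^{\kappa-1}(s_1'+s_2')\ge(\sigma_1+\sigma_2)^\kappa$. Substituting $s=s_1(t)+s_2(t)$ and using (\ref{eq:Gamma}), we obtain
$$
a_3\ge\int_0^1(b_1+b_2)^{-\beta}(\sigma_1+\sigma_2)^\kappa\,dt\ge(a_1^{-\eta}+a_2^{-\eta})^{-1/\eta}.
$$

(b) This time let $b_i=H_i(0+)$, and parametrize by height:
$$
s_i(t)=\sup\{s>0: H_i(s)<t^{-1/\beta}b_i\},\qquad 0<t<1,\quad i=1,2 .
$$
These numbers are positive, and they are finite because $H_i$ is unbounded. Let $w\ge0$ be any weight for which $W(s)=\int_0^sw$ is finite. The set $\{H_i^{-\beta}>tb_i^{-\beta}\}$ is the interval $(0,s_i(t))$ for $t<1$ and is empty for $t\ge1$. Hence
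\begin{equation}\label{eq:layer1}
\int_0^\infty wH_i^{-\beta}\,ds=b_i^{-\beta}\int_0^1W(s_i(t))\,dt,\qquad i=1,2 .
\end{equation}
If $0<s<s_1(t)+s_2(t)$, then $H_3(s)<t^{-1/\beta}(b_1+b_2)$ by the hypothesis. Consequently,
\begin{equation}\label{eq:layer2}
\int_0^\infty wH_3^{-\beta}\,ds\ge(b_1+b_2)^{-\beta}\int_0^1W\big(s_1(t)+s_2(t)\big)\,dt .
\end{equation}
Take $w(s)=s^{\kappa-1}$ and set $\sigma_i=\big(\frac1\kappa\int_0^1s_i(t)^\kappa dt\big)^{1/\kappa}$. Then (\ref{eq:layer1}) says that $a_i=b_i^{-\beta}\sigma_i^\kappa$. For $\kappa<1$ Minkowski's inequality for positive functions is reversed, so (\ref{eq:layer2}) gives
$$
a_3\ge(b_1+b_2)^{-\beta}(\sigma_1+\sigma_2)^\kappa .
$$
The desired inequality follows from (\ref{eq:Gamma}).

If equality holds, then $s_1=cs_2$ almost everywhere for some $c>0$. Thus $\sigma_1=c\sigma_2$, and equality in (\ref{eq:Gamma}) gives $b_1=cb_2$. Hence $a_1=c^{\kappa-\beta}a_2$. If $a_1=a_2$, then $c=1$, so the continuous functions $H_1$ and $H_2$ have the same sublevel sets at almost every level, and they coincide.
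\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $G$ be transitive and let $K\subset(\R^d)^n$ be an invariant convex body. Then $\|\cdot\|_{K,p}$ is a norm on $\cL$ for every non-zero $p>-d$. If $-d<p<1-d$, this norm is strictly convex.
\end{theorem}

\begin{proof}
Let $-d<p<0$. Positivity and homogeneity are clear. To prove the triangle inequality, we may assume that $u_1$, $u_2$ and $u_3=u_1+u_2$ are non-zero. We apply Lemma \ref{lem:1d} with
$$
H_i=M(u_i,\cdot),\qquad\beta=d,\qquad\kappa=d+p .
$$
Its hypotheses hold by Theorem \ref{th:lift} and Lemma \ref{lem:mono} with $r=1$. Here $\eta=-1/p$, so by (\ref{eq:moment}) the conclusion reads $\|u_3\|_{K,p}\le\|u_1\|_{K,p}+\|u_2\|_{K,p}$.

Suppose next that $p<1-d$, and that $u_1$, $u_2$ and $u=(u_1+u_2)/2$ all have norm one. The equality statement of Lemma \ref{lem:1d} gives $M(u_1,\cdot)=M(u_2,\cdot)$. By Theorem \ref{th:lift} and homogeneity, $M(u,\cdot)\le M(u_1,\cdot)$, and (\ref{eq:moment}) forces equality. Thus $|u_1|$, $|u_2|$ and $|u|$ have the same distribution on $K$. The parallelogram law now yields
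$$
\int_K|u_1-u_2|^2=2\int_K|u_1|^2+2\int_K|u_2|^2-4\int_K|u|^2=0,
$$
so $u_1=u_2$.

Finally, positive exponents reduce to Berck's theorem. Indeed, $|z|^p$ is a constant multiple of the average of $|z\cdot e|^p$ over $e\in S^{d-1}$, and $\int_K|u(x)\cdot e|^pdx$ does not depend on $e$, by invariance. Since $K=-K$, Theorem \ref{th:BB} applies.
\end{proof}

The answer to the question from the Introduction is the case $d=2$.

\begin{theorem}\label{th:complex}
Let $K\subset\C^n$, $n\ge2$, be a circled convex body, and let $C\subset\C$ be a convex body with the origin in its interior. Then $I_{C,p}K$ is convex for every non-zero $p\in(-2,1)$, and strictly convex for $-2<p<-1$.
\end{theorem}

\begin{proof}
Replacing $x$ by $e^{i\theta}x$ and averaging over $\theta$, we find
$$
\int_Kh_C(\langle x,\xi\rangle)^p\,dx=\Big(\frac1{2\pi}\int_0^{2\pi}h_C(e^{i\theta})^p\,d\theta\Big)\int_K|\langle x,\xi\rangle|^p\,dx .
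$$
Take $G=SO(2)$. The map $\xi\mapsto\langle\cdot,\xi\rangle$ is a real-linear injection of $\C^n$ into $\cL$, and the Minkowski functional of $I_{C,p}K$ at $\xi$ is a fixed positive multiple of $\|\langle\cdot,\xi\rangle\|_{K,p}$. Now use Theorem \ref{th:main}.
\end{proof}

\begin{remark}
For $p<0$ we made no use of Theorem \ref{th:BB}. The case $d=1$ therefore gives another proof of Berck's theorem for $-1<p<0$.
\end{remark}

The level set argument is not restricted to powers. The following version covers, for instance, every positive combination of the kernels $t^p$ with $-d<p<1-d$.

\begin{theorem}\label{th:kernel}
Let $K$ be an invariant convex body. Let $w:(0,\infty)\to[0,\infty)$ be non-increasing and integrable near $0$, and assume that $\Psi(t)=\int_t^\infty s^{-d}w(s)\,ds$ is finite for $t>0$. Then all superlevel sets of
$$
E(u)=\int_K\Psi(|u(x)|)\,dx,\qquad u\in\cL,
$$
are convex.
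\end{theorem}

\begin{proof}
We have $E(u)=\int_0^\infty w(s)M(u,s)^{-d}ds$. Let $u=\la_1u_1+\la_2u_2$ be a convex combination. If $u_1$ or $u_2$ is zero, then $E(u)\ge\min_iE(u_i)$ because $\Psi$ is non-increasing.

Otherwise, define $b_i$ and $s_i(t)$ for $M(u_i,\cdot)$ as in case (b) of Lemma \ref{lem:1d}, with $\beta=d$. The corresponding quantities for $M(\la_iu_i,\cdot)$ are $\la_ib_i$ and $\la_is_i(t)$. Since $W$ is concave, (\ref{eq:layer2}) and (\ref{eq:layer1}) give
$$
E(u)\ge\frac{\int_0^1W(\la_1s_1+\la_2s_2)\,dt}{(\la_1b_1+\la_2b_2)^d}\ge\frac{\la_1b_1^dE(u_1)+\la_2b_2^dE(u_2)}{(\la_1b_1+\la_2b_2)^d}\ge\min_iE(u_i).
$$
The last step uses the convexity of $b\mapsto b^d$.
\end{proof}

\section{Generalization to $r$-convex bodies and convex measures}

Theorem \ref{th:lift} holds for all $r$, and this leads to a counterpart of the theorem of Kim, Yaskin and Zvavitch for negative moments. For $r=1$ it becomes the triangle inequality.

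\begin{theorem}\label{th:quasi}
Let $K\subset\R^N$ be an invariant $r$-convex body, $-d<p<0$, and $q=[(1/r-1)N/|p|+1]^{-1}$. Then for $u_1,u_2\in\cL$,
$$
\|u_1+u_2\|_{K,p}\le\gamma\,\big(\|u_1\|_{K,p}^q+\|u_2\|_{K,p}^q\big)^{1/q},
$$
where $\gamma=1$ if $p\ge1-d$, and $\gamma=2^{1/q-1}$ if $p<1-d$.
\end{theorem}

\begin{proof}
Assume that $u_1$, $u_2$ and $u_3=u_1+u_2$ are non-zero. Let
$$
H_i=M(u_i,\cdot)^{q_0},\qquad\beta=d/q_0=(1/r-1)N+d,\qquad\kappa=d+p .
$$
In the notation of Lemma \ref{lem:1d} we have $\|u_i\|_{K,p}^p=|p|a_i$ and $|p|\eta=q$. If $p\ge1-d$, the result follows from Theorem \ref{th:lift} and case (a).

If $p<1-d$, pass to $H_i^*(s)=\inf_{s'\ge s}H_i(s')$. These functions are continuous, non-decreasing and bounded away from zero, and they still satisfy $H_3^*(s_1+s_2)\le H_1^*(s_1)+H_2^*(s_2)$. By Lemma \ref{lem:mono}, the corresponding integrals obey $a_i\le a_i^*\le2^{(1/r-1)N}a_i$. Case (b) now gives the result with $\gamma=2^{(1/r-1)N/|p|}=2^{1/q-1}$.
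\end{proof}

\begin{remark}
We do not claim that these constants are optimal. In fact, for fixed $d$, $r$ and $-d<p<0$, the functional $\|\cdot\|_{K,p}$ is within a polynomial factor of a norm, whereas the intersection body in the example of \cite{KYZ} is exponentially far from its convex hull.

To see this, let $u\ne0$ and $h=\max_K|u|$, so that $u(K)=hB$, and put $\delta=hN^{-1/r}$. The inclusion of sections preceding (\ref{eq:BM}), with $\la_2=1/N$, shows that for each $z$ we have $A_{K,u}\ge e^{-1/r}A_{K,u}(z)$ on some ball of radius $\delta$. Hence $A_{K,u}\le e^{1/r}|K|/|\delta B|$. Splitting the integral at $|u|=\delta$, we get
$$
h^p\le\frac1{|K|}\int_K|u|^p\le\Big(1+\frac{e^{1/r}d}{d+p}\Big)\delta^p .
$$
Thus $|K|^{-1/p}\|u\|_{K,p}$ differs from the norm $\max_K|u|$ by a factor of at most $c(d,p,r)N^{1/r}$.
\end{remark}

To replace volume by other measures we use the following theorem, due to Ball \cite{Ba} for log-concave functions and to Bobkov \cite{Bob} in general.

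\begin{theorem}\label{th:ball}
Let $k\ge1$ and $\beta\ge k+1$. Let $f=U^{-\beta}$, where $U:\R^N\to(0,\infty]$ is even and convex, and assume that $0<\int f<\infty$. Then
$$
x\longmapsto\Big(k\int_0^\infty t^{k-1}f(tx)\,dt\Big)^{-1/k}
$$
is a norm on $\R^N$.
\end{theorem}

\begin{corollary}
Let $p>-d$, $p\neq0$. Let $f=U^{-\beta}$ be an invariant probability density on $\R^N$, where $U$ is convex and $\beta\ge N+p+1$. Then
$$
u\longmapsto\Big(\int_{\R^N}|u(x)|^pf(x)\,dx\Big)^{1/p}
$$
is a norm on $\cL$.
\end{corollary}

\begin{proof}
Let $L$ be the unit ball of the norm in Theorem \ref{th:ball} with $k=N+p>1$. It is an invariant convex body. In polar coordinates,
$$
\int_{\R^N}|u|^pf=\frac1k\int_{S^{N-1}}|u(\theta)|^p\rho_L(\theta)^k\,d\theta=\int_L|u|^p ,
$$
so Theorem \ref{th:main} applies.
\end{proof}

A log-concave density has the required form for every $\beta>0$, so for such densities the corollary holds for all non-zero $p>-d$. The value $\beta=N$ describes Borell's class of convex measures \cite{Bor}. All invariant densities in this class are covered when $-d<p\le-1$.

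\section{Non-circled cases and exponents below $-d$}

Transitivity entered the proof of Theorem \ref{th:lift} when three integrals over $\R^d$ were reduced to integrals over rays. The next result shows that it is necessary. In particular, no finite group of roots of unity can replace the circle in Theorem \ref{th:complex}.

\begin{theorem}
Suppose that $G$ is not transitive. Then there is an invariant convex body $K\subset(\R^d)^2$ such that
$$
\|\pi_1+\pi_2\|_{K,p}>\|\pi_1\|_{K,p}+\|\pi_2\|_{K,p}
$$
for all $p>-d$ sufficiently close to $-d$.
\end{theorem}

\begin{proof}
Fix $e\in S^{d-1}$ and let $P$ be the convex hull of $Ge\cup\frac12B$. This is a $G$-invariant convex body. It is not a ball, since $P\cap S^{d-1}=Ge\ne S^{d-1}$. Put
$$
K=\{(x,y):\|x\|_P+|y|\le1\},\qquad D=\{x:\|x\|_P+|x|\le1\}.
$$
For $u=\pi_1,\pi_2,\pi_1+\pi_2$ the function $A_{K,u}$ is bounded, compactly supported and continuous at the origin, where it equals $|B|$, $|P|$, $|D|$, respectively. Therefore
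$$
(d+p)\int_K|u|^p=(d+p)\int_{\R^d}|z|^pA_{K,u}(z)\,dz\longrightarrow d|B|\,A_{K,u}(0)\quad\mbox{as }p\to-d .
$$
It suffices to check that $|D|^{-1/d}>|P|^{-1/d}+|B|^{-1/d}$. In polar coordinates this is the reverse Minkowski inequality with exponent $-d$ for the functions $\|\cdot\|_P$ and $1$ on $S^{d-1}$. It is strict because these functions are not proportional.
\end{proof}

Non-convex examples for bodies that are not circled already appear in \cite{EH1}. The following short computation covers every negative $p$.

\begin{example}
Let $-2<p<0$ and let $C$ be the unit disc. Consider the random vector
$$
Z=(g_1+i\varepsilon g_2,\ \varepsilon g_3+ig_4)\in\C^2,
$$
where the $g_j$ are independent standard Gaussian variables. Let $K_\varepsilon$ be an ellipsoid bounded by a level surface of its density. Then $\int_{K_\varepsilon}|\langle x,\xi\rangle|^pdx$ is a constant multiple of $\mathbb E|\langle Z,\xi\rangle|^p$. The variables $|Z_1|$ and $|Z_2|$ have the same law, and $Z_1+Z_2$ has the law of $\sqrt{1+\varepsilon^2}\,(g_1+ig_2)$. Convexity of $I_{C,p}K_\varepsilon$ would thus imply
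$$
\sqrt{1+\varepsilon^2}\le2\Big(\frac1{2\pi}\int_0^{2\pi}|\cos\theta+i\varepsilon\sin\theta|^p\,d\theta\Big)^{1/p}.
$$
As $\varepsilon\to0$, the right-hand side tends to twice the $p$-th mean of $|\cos\theta|$, understood as $0$ when $p\le-1$. This mean is strictly less than the geometric mean of $|\cos\theta|$, which is $1/2$. Hence $I_{C,p}K_\varepsilon$ is not convex for small $\varepsilon$.
\end{example}

After normalization, moments can often be continued analytically past $p=-d$. The last example shows that the triangle inequality stops at that point, even for $G=O(d)$.

\begin{example}
Let $K=\{(x,y)\in(\R^d)^2:|x|+|y|\le1\}$. Its moments of order $p$ are proportional to those of the density $e^{-|x|-|y|}$. The Fourier transform of $e^{-|x|}$ is a multiple of $(1+|\xi|^2)^{-(d+1)/2}$. For $-d<p<0$, Parseval's formula therefore gives
$$
\int_K|ax+by|^p\,dx\,dy=c_{d,p}\,J_p(a,b),\qquad J_p(a,b)=\int_0^\infty\frac{t^{-p-1}\,dt}{\big[(1+a^2t^2)(1+b^2t^2)\big]^{(d+1)/2}},
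$$
where $c_{d,p}>0$. By Theorem \ref{th:main}, $J_p^{1/p}$ is a norm on $\R^2$ for these $p$.

For $(a,b)\ne0$, the function $J_p(a,b)$ is positive and analytic in $p$ on the larger interval $-d-1<p<0$. Let $-d-1<p<-d$. Integrating only over $t\ge1/b$, we find
$$
J_p(1,0)-J_p(1,b)\ge c\,b^{\,p+d+1},\qquad0<b<1,
$$
with $c>0$ independent of $b$. Consequently $J_p(1,b)^{1/p}-J_p(1,0)^{1/p}\ge c'b^{\,p+d+1}$ for some $c'>0$. The triangle inequality would bound this difference by $b\,J_p(0,1)^{1/p}$. Since $p+d+1<1$, that is impossible for small $b$.
\end{example}

\end{document}
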